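\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate, fullpage, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\symm}{{\mathfrak{S}}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\cDes}{\operatorname{cDes}}
\newcommand{\ver}{\operatorname{ver}}
\newcommand{\hor}{\operatorname{hor}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\evac}{\operatorname{evac}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\F}{{\mathcal F}}
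\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bx}{{\bf x}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tDelta}{\widetilde{\Delta}}

\begin{document}

\title[Rotations of inverse descent classes]{On rotations of inverse descent classes\\ in symmetric groups and Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bloom, Elizalde and Roichman proved that the cyclic descent set is equidistributed on the vertical and the horizontal rotations of an inverse descent class, and they found bijections for two special families of classes. We construct one explicit involution of the symmetric group that handles all classes at once. It upgrades their equidistribution to a symmetry of a joint distribution, and it also preserves the last letter and two recording tableaux.

We extend the equidistribution to parabolic double cosets in arbitrary Coxeter groups, and give a necessary and sufficient condition for it to hold. For Cellini's cyclic descents, we prove that among the irreducible Weyl groups having a nontrivial rotation, vertical and horizontal rotations are equidistributed precisely in types $\mathsf A$ and $\mathsf C$.
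\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

Throughout, $\symm_n$ is the group of permutations of $[n]:=\{1,\dots,n\}$, written in one-line notation and composed as functions. Sums of elements of $[n]$ are read modulo $n$. The {\em cyclic descent set}~\cite{Cellini} and the {\em descent set} of $\pi\in\symm_n$ are
\[
\cDes(\pi):=\{i\in[n]:\ \pi(i)>\pi(i+1)\},\qquad \Des(\pi):=\cDes(\pi)\cap[n-1].
\]
We abbreviate $\prod_{i\in D}x_i$ to $\bx^D$.

One calls $A\subseteq\symm_n$ {\em Schur-positive} when $\Q(A):=\sum_{\pi\in A}\F_{n,\Des(\pi)}$ is a nonnegative combination of Schur functions, where the $\F_{n,D}$ are the fundamental quasi-symmetric functions~\cite{Gessel}. Bloom, Elizalde and Roichman~\cite{BER} introduced {\em cyclic Schur-positive} ({\em cSp}) sets, on which $\cDes$ is distributed as it is on the standard Young tableaux of some multiset of skew shapes. They showed that these are the Schur-positive sets on which the distribution of $\cDes$ is invariant under $D\mapsto 1+D$.

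Their examples come from rotations. Let $c:=23\dots n1$ and $C_n:=\langle c\rangle$, and regard $\symm_{n-1}$ as the stabilizer of $n$ in $\symm_n$. For $A\subseteq\symm_{n-1}$, the elements of $C_nA$ are the {\em vertical rotations} of $A$, and those of $AC_n$ are its {\em horizontal rotations}. For $J\subseteq[n-2]$, the set
\[
D_{n-1,J}^{-1}:=\{\sigma\in\symm_{n-1}:\ \Des(\sigma^{-1})=J\}
\]
is an {\em inverse descent class}. The central result of~\cite{BER} is the following.

\begin{theorem}[{\cite[Theorem 4.1]{BER}}]\label{thm:BER}
If $J\subseteq[n-2]$, then
\[
\sum_{\pi\in C_nD_{n-1,J}^{-1}}\bx^{\cDes(\pi)}t^{\pi^{-1}(n)}=\sum_{\pi\in D_{n-1,J}^{-1}C_n}\bx^{\cDes(\pi)}t^{\pi^{-1}(n)}.
\]
\end{theorem}

This identity implies that $C_nD_{n-1,J}^{-1}$ is cSp, and it settled conjectures of Elizalde and Roichman~\cite{ERSchur} and of Adin, Gessel, Reiner and Roichman~\cite{AGRR}. Its proof uses inclusion-exclusion, and bijections are given in~\cite{BER} only for $|J|=1$ and for $J=[i]$. The closest other result that we know is due to Bloom~\cite{Bloom}: if $\Q(B)$ is symmetric, then $\Q(BD_{n,I}^{-1})=\Q(D_{n,I}^{-1}B)$ for all $I\subseteq[n-1]$. That theorem concerns ordinary descents and the inverse descent classes of $\symm_n$ itself. Two natural problems remain.

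\begin{problem}\label{prob:bijection}
Prove Theorem~\ref{thm:BER} by an explicit bijection, for every $J$.
\end{problem}

\begin{problem}\label{prob:general}
Determine how far Theorem~\ref{thm:BER} extends to other Coxeter groups.
\end{problem}

Our first main result (Theorem~\ref{thm:involution}) solves Problem~\ref{prob:bijection} in a stronger form. Write $J^*:=\{n-1-j:\ j\in J\}$. We construct an involution of $\symm_n$, independent of $J$, which shows that the polynomial
\begin{equation}\label{eq:joint}
G_{I,J}:=\sum_{\pi\in C_nD_{n-1,I}^{-1}\,\cap\, D_{n-1,J}^{-1}C_n}\bx^{\cDes(\pi)}t^{\pi^{-1}(n)}z^{\pi(n)}
\qquad\text{satisfies}\qquad G_{I,J}=G_{J^*,I^*}
\end{equation}
for all $I,J\subseteq[n-2]$. The involution also preserves two recording tableaux. It yields a bijective proof of Theorem~\ref{thm:BER} for all $J$ (Corollary~\ref{cor:bijection}), and it splits $C_nD_{n-1,J}^{-1}$ into cSp sets indexed by standard Young tableaux (Corollary~\ref{cor:pieces}).

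Our other two main results answer Problem~\ref{prob:general} in two settings, each time with an exact criterion. In Theorem~\ref{thm:coxeter}, $W$ is any Coxeter group and $W_J,W_K$ are finite parabolic subgroups with longest elements $w_J,w_K$. We compare left multiplication by $w_J$ with right multiplication by $w_K$ on a double coset $W_JdW_K$. The two operations give equal descent distributions on all inverse descent classes if and only if the double coset is {\em separated} (Definition~\ref{def:separated}). In $\symm_n$, this means that no two nonzero entries of its contingency table are adjacent. Theorem~\ref{thm:BER} comes from tables with at most three rows and three columns, and larger tables produce further Schur-positive sets (Corollary~\ref{cor:marks}). Conversely, the only sets that satisfy the identity on all separated double cosets are the unions of inverse descent classes (Proposition~\ref{prop:converse}).

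In Theorem~\ref{thm:weyl}, $W$ is an irreducible Weyl group, equipped with Cellini's cyclic descents and with the standard analogue $\Omega$ of the group $C_n$. We prove that, if $\Omega$ is nontrivial, vertical and horizontal rotations of inverse cyclic descent classes are equidistributed if and only if the root system has type $\mathsf A$ or $\mathsf C$.

Several ingredients are borrowed. Cutting a permutation at its largest letter and rearranging the two sides separately is already the strategy of~\cite[Sections 4 and 5]{BER}, where it is applied to shuffles of increasing sequences. Evacuating one Robinson--Schensted tableau while fixing the other goes back to Foata and Sch\"utzenberger~\cite{FS}. The Coxeter analogue of this operation is due to Mathas~\cite{Mathas} and Lusztig~\cite{Lusztig}, and applying it to a parabolic factor is how the cactus group acts in the work of Losev~\cite{Losev} and Bonnaf\'e~\cite{Bonnafe}. Our proofs do not use Theorem~\ref{thm:BER} or Kazhdan--Lusztig theory.

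\section{Background}\label{sec:background}

\subsection{Evacuation of words}

All words in this paper have distinct letters. The Robinson--Schensted correspondence sends $\sigma\in\symm_m$ to its insertion and recording tableaux $(P_\sigma,Q_\sigma)$. It satisfies $P_{\sigma^{-1}}=Q_\sigma$, $\Des(Q_\sigma)=\Des(\sigma)$ and $\Des(P_\sigma)=\Des(\sigma^{-1})$. Sch\"utzenberger's evacuation is a shape-preserving involution on standard Young tableaux with $m$ cells, and $\Des(\evac T)=\{m-i:\ i\in\Des(T)\}$. See~\cite[Chapter 7 and Appendix 1]{EC2} for these facts.

Let $\ev(\sigma)$ be the permutation corresponding to $(\evac P_\sigma,Q_\sigma)$. Then $\ev$ is an involution of $\symm_m$, and
\begin{equation}\label{eq:ev}
Q_{\ev(\sigma)}=Q_\sigma,\qquad \Des(\ev(\sigma))=\Des(\sigma),\qquad \Des(\ev(\sigma)^{-1})=\{m-i:\ i\in\Des(\sigma^{-1})\}.
\end{equation}
For example, $\ev$ is the identity on $\symm_2$, and on $\symm_3$ it swaps $213$ with $312$ and $231$ with $132$.

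Let $w$ be a word with set of letters $X$ that is order-isomorphic to $\sigma\in\symm_m$, and let $r$ be a strictly decreasing map on $X$. We write $\ev_r(w)$ for the word with set of letters $r(X)$ that is order-isomorphic to $\ev(\sigma)$. Equation~\eqref{eq:ev} translates as follows.

\begin{lemma}\label{lem:ev}
\begin{enumerate}[(a)]
\item The words $w$ and $\ev_r(w)$ have the same recording tableau and the same descent set.
\item If $x<y$ are consecutive elements of $X$, then $y$ precedes $x$ in $w$ if and only if $r(x)$ precedes $r(y)$ in $\ev_r(w)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:interval}
Let $\sigma\in\symm_m$ and let $Y\subseteq[m]$ be an interval. If the letters in $Y$ are rearranged among their positions so that the subword they form keeps its recording tableau, then $Q_\sigma$ does not change.
\end{lemma}

\begin{proof}
In $\sigma^{-1}$, this replaces the factor in positions $Y$ by a word with the same insertion tableau, that is, by a Knuth equivalent word. Hence $P_{\sigma^{-1}}=Q_\sigma$ is unchanged.
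\end{proof}

\subsection{Coxeter groups}

Let $(W,S)$ be a Coxeter system with length function $\ell$, root system $\Phi$ and simple roots $\alpha_s$, for $s\in S$. Put
\[
\Des(w):=\{s\in S:\ w\alpha_s<0\},\qquad D_I^{-1}:=\{w\in W:\ \Des(w^{-1})=I\}.
\]
For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$, and let $\Phi_J$ be its root system. We use the following standard facts; see~\cite{BB,GP}.

\begin{enumerate}[(C1)]
\item Each element of $W_J$ permutes $\Phi\setminus\Phi_J$ and preserves signs on this set. The reflection in a root of $\Phi_J$ belongs to $W_J$.
\item If $W_J$ is finite, its longest element $w_J$ is an involution that reverses all signs on $\Phi_J$. For $s\in J$ we have $w_Jsw_J\in J$ and $w_J\alpha_s=-\alpha_{w_Jsw_J}$.
\item Each coset $wW_K$ has a unique shortest element. It is characterized by $\Des(w)\cap K=\emptyset$, or equivalently by the fact that $w$ preserves signs on $\Phi_K$. Each double coset $W_JwW_K$ has a unique shortest element, characterized by $\Des(w^{-1})\cap J=\Des(w)\cap K=\emptyset$.
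\end{enumerate}

The following normal form goes back to Kilmoyer; see~\cite[Section 2.1]{GP} and~\cite[Section 2]{BKPST}.

\begin{lemma}\label{lem:normal}
Let $d$ be the shortest element of $\cO=W_JdW_K$. Set $L:=\{s\in K:\ dsd^{-1}\in J\}$, $M:=dLd^{-1}$, and
\[
\cU:=\{u\in W_J:\ \Des(u)\cap M=\emptyset\},\qquad \cV:=\{v\in W_K:\ \Des(v^{-1})\cap L=\emptyset\}.
\]
Every $w\in\cO$ can be written uniquely as $w=u\,d\,y\,v$ with $u\in\cU$, $y\in W_L$ and $v\in\cV$, and then $\ell(w)=\ell(u)+\ell(d)+\ell(y)+\ell(v)$. In particular, $ud$ is the shortest element of $wW_K$.
\end{lemma}

\section{An explicit involution for all inverse descent classes}\label{sec:involution}

Let $n\ge2$. Every $\pi\in\symm_n$ has unique factorizations
\[
\pi=c^{\,l}\sigma=\tau c^{-k}\qquad(\sigma,\tau\in\symm_{n-1},\quad k,l\in[n]),
\]
in which $l=\pi(n)$ and $k=\pi^{-1}(n)$. Define
\[
\ver(\pi):=\Des(\sigma^{-1}),\qquad \hor(\pi):=\Des(\tau^{-1}),
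\]
where $\sigma$ and $\tau$ are viewed in $\symm_{n-1}$. The fibers of $\ver$ are the sets $C_nD_{n-1,J}^{-1}$, and those of $\hor$ are the sets $D_{n-1,J}^{-1}C_n$. With the same convention,
\begin{equation}\label{eq:cDes-rot}
\cDes(\pi)=k+\bigl(\Des(\tau)\cup\{n\}\bigr),\qquad \cDes(\pi^{-1})=l+\bigl(\ver(\pi)\cup\{n\}\bigr).
\end{equation}

\begin{theorem}\label{thm:involution}
The map $\Psi$ of Definition~\ref{def:Psi} is an involution of $\symm_n$ with the following properties.
\begin{enumerate}[(a)]
\item It preserves $\cDes(\pi)$, $\pi^{-1}(n)$ and $\pi(n)$.
\item It satisfies $\hor(\Psi\pi)=\ver(\pi)^*$ and $\ver(\Psi\pi)=\hor(\pi)^*$.
\item With $k=\pi^{-1}(n)$, it preserves the recording tableaux of the two words
\[
\pi(k+1)\dots\pi(n-1)\,\pi(n)\qquad\text{and}\qquad \pi(n)\,\pi(1)\dots\pi(k-1).
\]
\end{enumerate}
In particular, Equation~\eqref{eq:joint} holds for all $I,J\subseteq[n-2]$.
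\end{theorem}

\subsection{Proof of Theorem~\ref{thm:involution}}

Fix $\pi\in\symm_n$, with $k=\pi^{-1}(n)$ and $l=\pi(n)$. Call the letters other than $n$ and $l$ {\em ordinary}. An ordinary letter is {\em left} or {\em right} according to the side of $n$ on which it appears, and it is {\em low} or {\em high} according to whether it is smaller or larger than $l$. This divides the ordinary letters into four possibly empty subwords, which we call the {\em quadrants} of $\pi$.

Define an involution $r$ of $[n]$ by $r(x):=l-x \bmod n$. It exchanges $l$ and $n$, it reverses the interval $[1,l-1]$ of low letters, and it reverses the interval $[l+1,n-1]$ of high letters.

\begin{defn}\label{def:Psi}
The permutation $\Psi\pi$ is obtained from $\pi$ by leaving $n$ and $l$ in place and replacing each quadrant $w$, in the positions that it occupies, by $\ev_r(w)$.
\end{defn}

\begin{example}\label{ex:Psi}
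Take $\pi=281395746$, so that $n=9$, $k=5$ and $l=6$. On ordinary letters, $r$ swaps $1\leftrightarrow5$, $2\leftrightarrow4$ and $7\leftrightarrow8$. The quadrants change as follows:
\[
\begin{array}{c|cc}
&\text{left}&\text{right}\\ \hline
\text{high}&8\mapsto7&7\mapsto8\\
\text{low}&213\mapsto534&54\mapsto21
\end{array}
\]
Hence $\Psi\pi=573492816$. Both permutations have cyclic descent set $\{2,5,7,9\}$, and
\begin{align*}
\pi&=c^6\cdot52463817=57462813\cdot c^{-5},&\ver(\pi)&=\{1,3,4,7\},&\hor(\pi)&=\{1,3,4,6\},\\
\Psi\pi&=c^6\cdot81673524=28165734\cdot c^{-5},&\ver(\Psi\pi)&=\{2,4,5,7\},&\hor(\Psi\pi)&=\{1,4,5,7\}.
\end{align*}
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:involution}]
Write $\pi':=\Psi\pi$. Since $r$ permutes the low letters and permutes the high letters, $\pi'$ is a permutation with the same $k$ and $l$, and its quadrants are the words $\ev_r(w)$. Since $r$ and $\ev$ are involutions, so is $\Psi$. Note that an ordinary letter $x$ is left in $\pi$ if and only if $r(x)$ is left in $\pi'$.

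(a) Consider two cyclically adjacent entries of $\pi$. If they lie in the same quadrant, they are adjacent in it, and Lemma~\ref{lem:ev}(a) shows that their comparison is preserved. A left letter is never cyclically adjacent to a right letter, because $n$ and $l$ separate the two sides. So in every other case, the two entries lie in different classes of the chain
\[
\text{low}\ <\ l\ <\ \text{high}\ <\ n,
\]
which reduces to $\text{low}<n$ if $l=n$. As $\Psi$ preserves the class of the entry in each position, $\cDes(\pi')=\cDes(\pi)$.

(b) Let $\tau':=\pi'c^k$. If $k<n$, then $\tau'$ lists the right letters of $\pi'$, then $l$, then the left letters of $\pi'$, and finally $n$. If $k=n$, then $\tau'=\pi'$ and all ordinary letters are left.

Fix $j\in[n-2]$, and let $x:=l+j$ and $y:=l+j+1$ modulo $n$. Neither equals $l$. Since the permutation $c^{-l}\pi$ has $j$ and $j+1$ where $\pi$ has $x$ and $y$, we have $j\in\ver(\pi)$ if and only if $y$ precedes $x$ in $\pi$. Since $r(x)=n-j$ and $r(y)=n-1-j$, we have $n-1-j\in\hor(\pi')$ if and only if $r(x)$ precedes $r(y)$ in $\tau'$. So we must show that
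\begin{equation}\label{eq:key}
y\text{ precedes }x\text{ in }\pi\iff r(x)\text{ precedes }r(y)\text{ in }\tau'.
\end{equation}
There are four cases.
\begin{itemize}
\item Suppose that $x$ and $y$ are ordinary and on the same side of $n$. Then $y=x+1$, so they are both low or both high, and they are consecutive elements of the set of letters of one quadrant. The letters of a quadrant of $\pi'$ appear in the same order in $\pi'$ and in $\tau'$, so~\eqref{eq:key} is Lemma~\ref{lem:ev}(b).
\item Suppose that $x$ and $y$ are ordinary and on opposite sides of $n$. Then each side of~\eqref{eq:key} says that $x$ is right in $\pi$.
\item Suppose that $x=n$. Then $k<n$, $r(x)=l$ and $y$ is ordinary. Each side of~\eqref{eq:key} says that $y$ is left in $\pi$.
\item Suppose that $y=n$. Then $k<n$, $r(y)=l$ and $x$ is ordinary. Each side of~\eqref{eq:key} says that $x$ is right in $\pi$.
\end{itemize}
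Thus $\hor(\Psi\pi)=\ver(\pi)^*$. Substituting $\Psi\pi$ for $\pi$ gives the other equality.

(c) Apart from $l$, each of the two words consists of one low quadrant and one high quadrant. After standardizing the word, the letters of each quadrant form an interval. By Lemma~\ref{lem:ev}(a), $\Psi$ rearranges these two intervals without changing the recording tableau of either subword. Now apply Lemma~\ref{lem:interval} twice.
\end{proof}

\subsection{Consequences of Theorem~\ref{thm:involution}}

Summing Equation~\eqref{eq:joint} over one index gives
\begin{equation}\label{eq:refined}
\sum_{\pi\in C_nD_{n-1,J}^{-1}}\bx^{\cDes(\pi)}t^{\pi^{-1}(n)}z^{\pi(n)}=\sum_{\pi\in D_{n-1,J^*}^{-1}C_n}\bx^{\cDes(\pi)}t^{\pi^{-1}(n)}z^{\pi(n)}.
\end{equation}
If we give up the last letter, one more evacuation turns $J^*$ back into $J$. Define an involution $E$ of $\symm_n$ by $E(\tau c^{-k}):=\ev(\tau)c^{-k}$, where $\ev$ is applied in $\symm_{n-1}$.

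\begin{corollary}\label{cor:bijection}
The bijection $E\circ\Psi:\symm_n\to\symm_n$ preserves $\cDes$ and the position of $n$, and it maps $C_nD_{n-1,J}^{-1}$ onto $D_{n-1,J}^{-1}C_n$ for every $J\subseteq[n-2]$.
\end{corollary}

\begin{proof}
By Equations~\eqref{eq:ev} and~\eqref{eq:cDes-rot}, $E$ preserves $\cDes$ and the position of $n$, and $\hor(E\pi)=\hor(\pi)^*$. Hence $\hor(E\Psi\pi)=\ver(\pi)$.
\end{proof}

In Example~\ref{ex:Psi} we have $\ev(28165734)=56243817$, so $E\Psi\pi=381795624$.

An inverse descent class is a disjoint union of Knuth classes $K_P:=\{\sigma:\ P_\sigma=P\}$. The involution $\Psi$ gives a cyclic counterpart of this decomposition.

\begin{corollary}\label{cor:pieces}
For every $J\subseteq[n-2]$,
\[
C_nD_{n-1,J}^{-1}=\bigsqcup_{\Des(P)=J^*}\Psi(K_PC_n),
\]
where $P$ runs over standard Young tableaux with $n-1$ cells. Each set $\Psi(K_PC_n)$ is cSp, and $\Q(\Psi(K_PC_n))=s_\lambda s_1$, where $\lambda$ is the shape of $P$.
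\end{corollary}

\begin{proof}
The decomposition follows from Theorem~\ref{thm:involution}(b). We have $\Q(K_P)=s_\lambda$ by~\cite{Gessel}. For any Schur-positive $A\subseteq\symm_{n-1}$, one has $\Q(AC_n)=\Q(A)s_1$ by~\cite[Theorem 2.1]{ERrot}, and $AC_n$ is cSp by~\cite[Theorem 3.11]{BER}. Both properties depend only on the distribution of $\cDes$, which $\Psi$ preserves.
\end{proof}

\begin{remark}
Two obvious strengthenings are false.
\begin{enumerate}[1.]
\item One cannot replace $J^*$ by $J$ in Equation~\eqref{eq:refined}. For $n=4$ and $J=\{1\}$, the vertical rotations that begin with $4$ are $4312$ and $4132$, while the horizontal ones are $4213$ and $4231$.
\item The recording tableau of $\pi$ itself cannot be preserved along with the position of $n$. For $n=5$ and $J=J^*=\{2\}$, the vertical rotations with $\pi(2)=5$ are $25134$, $25314$, $35142$, $35412$, $45231$, and the horizontal ones are $25134$, $25314$, $25341$, $45132$, $45312$. Two of the former and three of the latter contain an increasing subsequence of length three.
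\end{enumerate}
\end{remark}

\section{Vertical versus horizontal reversals in Coxeter groups}\label{sec:coxeter}

Let $(W,S)$ be any Coxeter system, let $J,K\subseteq S$ be such that $W_J$ and $W_K$ are finite, and let $\cO=W_JdW_K$. When $W$ is a symmetric group, $J$ cuts the values into intervals and $K$ cuts the positions into intervals. The map $w\mapsto w_Jw$ reverses each interval of values, and $w\mapsto ww_K$ reverses each interval of positions. These two maps play the roles of the vertical and the horizontal rotation.

\begin{defn}\label{def:separated}
A root $\alpha$ is {\em right-free} if $w\alpha\notin\Phi_J$ for all $w\in\cO$, and it is {\em left-free} if $w^{-1}\alpha\notin\Phi_K$ for all $w\in\cO$. The double coset $\cO$, with the given $J$ and $K$, is {\em separated} if $\alpha_s$ is right-free for every $s\in S\setminus K$ and left-free for every $s\in S\setminus J$.
\end{defn}

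\begin{theorem}\label{thm:coxeter}
The following are equivalent.
\begin{enumerate}[(a)]
\item The double coset $\cO$ is separated.
\item There is a $\Des$-preserving involution of $\cO$ that maps $\cO\cap w_JD_I^{-1}$ onto $\cO\cap D_I^{-1}w_K$ for every $I\subseteq S$.
\item For every $I\subseteq S$,
\[
\sum_{w\in\cO\,\cap\, w_JD_I^{-1}}\bx^{\Des(w)}=\sum_{w\in\cO\,\cap\, D_I^{-1}w_K}\bx^{\Des(w)}.
\]
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:table}
In a symmetric group, $\cO$ is determined by its {\em contingency table}, whose entry $(i,j)$ counts the values of the $i$th interval that occupy positions of the $j$th interval. Let $s$ be the simple reflection between the $j$th and $(j+1)$st intervals of positions. Then $\alpha_s$ fails to be right-free exactly when some interval of values meets both of them, since right multiplication by $W_K$ can bring any two such values next to each other. The same holds with rows and columns exchanged. Hence $\cO$ is separated if and only if no two nonzero entries of the table are adjacent in a row or in a column. Cutting around one entry of a permutation gives a table of the form
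\[
\begin{pmatrix}*&0&*\\0&1&0\\ *&0&*\end{pmatrix},
\]
with empty rows and columns deleted. Its corners correspond to the quadrants of Section~\ref{sec:involution}.
\end{example}

\subsection{Proof of Theorem~\ref{thm:coxeter}}

We keep the notation of Lemma~\ref{lem:normal}. The first lemma says which parts of the normal form control the descents on each side.

\begin{lemma}\label{lem:signs}
Let $w=udyv\in\cO$.
\begin{enumerate}[(a)]
\item If $\alpha$ is right-free, or $\alpha=\alpha_s$ with $s\in K$, then the sign of $w\alpha$ is determined by $v$ and $\Des(y)$.
\item If $\alpha$ is left-free, or $\alpha=\alpha_s$ with $s\in J$, then the sign of $w^{-1}\alpha$ is determined by $u$ and $\Des(y^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\alpha$ is right-free. We have $w=u(dyd^{-1})\cdot dv$, with $u(dyd^{-1})\in W_J$ and $dv\in\cO$. Since $dv\alpha\notin\Phi_J$, the roots $w\alpha$ and $dv\alpha$ have the same sign by (C1).

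Now let $s\in K$. By (C3), $ud$ preserves signs on $\Phi_K$, so $w\alpha_s$ has the sign of $yv\alpha_s$. If $v\alpha_s\notin\Phi_L$, this is the sign of $v\alpha_s$, by (C1). Suppose that $v\alpha_s\in\Phi_L$. Since $v^{-1}$ preserves signs on $\Phi_L$, the root $v\alpha_s$ is positive, say $v\alpha_s=\sum_{t\in L}b_t\alpha_t$ with $b_t\ge0$. Then $\alpha_s=\sum_t b_t\,v^{-1}\alpha_t$ is a nonnegative combination of positive roots. As $\alpha_s$ is simple, $v^{-1}\alpha_t=\alpha_s$ whenever $b_t>0$. So $v\alpha_s=\alpha_t$ for some $t\in L$ depending only on $v$ and $s$, and $w\alpha_s<0$ if and only if $t\in\Des(y)$. This proves (a).

For (b), apply (a) to $\cO^{-1}=W_Kd^{-1}W_J$. In this double coset, the normal form of $w^{-1}$ is $v^{-1}d^{-1}(dy^{-1}d^{-1})u^{-1}$, and $\Des(dy^{-1}d^{-1})=d\,\Des(y^{-1})\,d^{-1}$.
\end{proof}

The second lemma provides a substitute for $\ev$. For $A\subseteq L$, write $A':=w_LAw_L\subseteq L$.

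\begin{lemma}\label{lem:epsilon}
There is an involution $\varepsilon$ of $W_L$ such that, for all $y\in W_L$,
\[
\Des(\varepsilon(y))=\Des(y)\qquad\text{and}\qquad\Des(\varepsilon(y)^{-1})=\Des(y^{-1})'.
\]
\end{lemma}

\begin{proof}
For $A,B\subseteq L$, fact (C3) shows that the number of $y\in W_L$ with $\Des(y^{-1})\cap A=\Des(y)\cap B=\emptyset$ is $|W_A\backslash W_L/W_B|$. Left multiplication by $w_L$ shows that this number does not change when $A$ is replaced by $A'$. By inclusion-exclusion, the set
\[
Y(A,B):=\{y\in W_L:\ \Des(y^{-1})=A,\ \Des(y)=B\}
\]
has the same size as $Y(A',B)$. Let $\varepsilon$ be the identity on $Y(A,B)$ if $A=A'$. Otherwise, let it act by mutually inverse bijections between $Y(A,B)$ and $Y(A',B)$.
\end{proof}

\begin{remark}
When $W_L$ is a product of symmetric groups, we can take $\varepsilon$ to be $\ev$ on each factor, by Equation~\eqref{eq:ev}. In general, the involution of Mathas and Lusztig~\cite{Mathas,Lusztig} is a canonical choice.
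\end{remark}

For $u\in\cU$ and $v\in\cV$, put $\bar u:=w_Juw_M$ and $\bar v:=w_Lvw_K$. By (C2) and (C3), $\bar u$ preserves signs on $\Phi_M$ and $\bar v^{-1}$ preserves signs on $\Phi_L$. So $u\mapsto\bar u$ and $v\mapsto\bar v$ are involutions of $\cU$ and $\cV$. We obtain an involution $\Psi_\cO$ of $\cO$ by setting
\[
\Psi_\cO(u\,d\,y\,v):=\bar u\,d\,\varepsilon(y)\,v.
\]
The next statement holds whether or not $\cO$ is separated.

\begin{proposition}\label{prop:main}
Let $w\in\cO$ and $\hat w:=\Psi_\cO(w)$.
\begin{enumerate}[(a)]
\item If $\alpha$ is right-free, or $\alpha=\alpha_s$ with $s\in K$, then $\hat w\alpha$ and $w\alpha$ have the same sign.
\item If $\alpha$ is left-free, or $\alpha=\alpha_s$ with $s\in J$, then $(\hat ww_K)^{-1}\alpha$ and $(w_Jw)^{-1}\alpha$ have the same sign.
\item For $\alpha$ as in (b), $\hat w^{-1}\alpha$ and $(w_Jww_K)^{-1}\alpha$ have the same sign.
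\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemmas~\ref{lem:signs}(a) and~\ref{lem:epsilon}. Let $w=udyv$. Using $w_Md=dw_L$, we get the normal forms
\[
w_Jw=\bar u\,d\,(w_Ly)\,v,\qquad \hat ww_K=\bar u\,d\,(\varepsilon(y)w_L)\,\bar v,\qquad w_Jww_K=\bar u\,d\,(w_Lyw_L)\,\bar v.
\]
These three elements and $\hat w$ have the same first factor $\bar u$. By (C2) and Lemma~\ref{lem:epsilon},
\begin{gather*}
\Des\bigl((w_Ly)^{-1}\bigr)=L\setminus\Des(y^{-1})'=\Des\bigl((\varepsilon(y)w_L)^{-1}\bigr),\\
\Des\bigl((w_Lyw_L)^{-1}\bigr)=\Des(y^{-1})'=\Des\bigl(\varepsilon(y)^{-1}\bigr).
\end{gather*}
Parts (b) and (c) now follow from Lemma~\ref{lem:signs}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coxeter}]
If $\cO$ is separated, then Proposition~\ref{prop:main} applies to every simple root. Hence $\Des(\hat w)=\Des(w)$ and $\Des((\hat ww_K)^{-1})=\Des((w_Jw)^{-1})$. The second equality says that $w\in w_JD_I^{-1}$ if and only if $\hat w\in D_I^{-1}w_K$. So (a) implies (b), and clearly (b) implies (c).

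Assume (c), and write $\sim$ for equality of distributions as $w$ runs over $\cO$. Condition (c) reads
\begin{equation}\label{eq:form1}
\bigl(\Des((w_Jw)^{-1}),\,\Des(w)\bigr)\sim\bigl(\Des((ww_K)^{-1}),\,\Des(w)\bigr).
\end{equation}
Replacing $w$ by $w_Jw$ on the left and by $ww_K$ on the right, we get
\begin{equation}\label{eq:form2}
\bigl(\Des(w^{-1}),\,\Des(w_Jw)\bigr)\sim\bigl(\Des(w^{-1}),\,\Des(ww_K)\bigr).
\end{equation}
Taking inverses shows that~\eqref{eq:form1} is the same statement as~\eqref{eq:form2} for the double coset $\cO^{-1}=W_Kd^{-1}W_J$. Since left-free roots for $\cO$ are right-free roots for $\cO^{-1}$, it is enough to deduce from~\eqref{eq:form2} that $\alpha_s$ is right-free for each $s\in S\setminus K$.

For a root $\beta$, let $n_0(\beta)$ be the number of cosets $W_Jw\subseteq\cO$ with $w\beta\in\Phi_J$. Let $n_-(\beta)$ be the number of such cosets for which $w\beta$ is negative and not in $\Phi_J$. By (C1), neither condition depends on the representative $w$. Right multiplication by $w_K$ permutes the cosets, so $n_-(w_K\beta)=n_-(\beta)$.

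The set $\cO_0:=\{w\in\cO:\ \Des(w^{-1})\cap J=\emptyset\}$ contains exactly one element of each of these cosets. If $w\in\cO_0$, $\beta>0$ and $w\beta\in\Phi_J$, then $w\beta>0$, because $w^{-1}$ preserves signs on $\Phi_J$. Now $w_J$ reverses signs on $\Phi_J$ and preserves them elsewhere, so
\[
|\{w\in\cO_0:\ s\in\Des(w_Jw)\}|=n_0(\alpha_s)+n_-(\alpha_s).
\]
On the other hand, $w_K\alpha_s>0$ because $s\notin K$, so
\[
|\{w\in\cO_0:\ s\in\Des(ww_K)\}|=n_-(w_K\alpha_s)=n_-(\alpha_s).
\]
These two numbers are equal by~\eqref{eq:form2}. Thus $n_0(\alpha_s)=0$, which means that $\alpha_s$ is right-free.
\end{proof}

\subsection{Consequences of Theorem~\ref{thm:coxeter}}

Every finite subgroup $H$ of $W$ gives a partition of $W$ into separated double cosets. Put $K:=S\cap H$ and $J(w):=S\cap wHw^{-1}$, and define
\[
\rev_H(w):=w_{J(w)}\,w\,w_K.
\]

\begin{corollary}\label{cor:subgroup}
For every finite subgroup $H$, the map $\rev_H$ is an involution of $W$ that preserves each coset $wH$. For every $I\subseteq S$ and every coset $wH$, the statistic $\Des$ has the same distribution on $wH\cap\rev_H(D_I^{-1})$ as on $wH\cap D_I^{-1}$.
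\end{corollary}

\begin{proof}
The set $J:=J(w)$ depends only on the coset $wH$. We have $W_J\subseteq wHw^{-1}$ and $W_K\subseteq H$, so $wH$ is a union of $(W_J,W_K)$-double cosets, and $\rev_H$ is an involution of each of them.

These double cosets are separated. Indeed, let $g\in wH$ and $s\in S$. If $g\alpha_s\in\Phi_J$, then $gsg^{-1}\in W_J\subseteq gHg^{-1}$, so $s\in K$. If $g^{-1}\alpha_s\in\Phi_K$, then $g^{-1}sg\in H$, so $s\in J$. By parts (a) and (c) of Proposition~\ref{prop:main}, on each such double coset $\cO$ the involution $\Psi_\cO$ preserves $\Des$ and maps $\cO\cap\rev_H(D_I^{-1})$ onto $\cO\cap D_I^{-1}$.
\end{proof}

Now let $W=\symm_m$, and let $H$ be the pointwise stabilizer of a set $T\subseteq[m]$. We write $\rev_T$ for $\rev_H$. To compute $\rev_T(\sigma)$, mark the entries in positions $T$. Then reverse each maximal interval of unmarked positions and each maximal interval of unmarked values. For instance, $\rev_{\{3,7\}}(28417563)=72458361$.

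\begin{corollary}\label{cor:marks}
For all $T\subseteq[m]$ and $I\subseteq[m-1]$, we have $\Q(\rev_T(D_{m,I}^{-1}))=\Q(D_{m,I}^{-1})$. In particular, $\rev_T(D_{m,I}^{-1})$ is Schur-positive.
\end{corollary}

\begin{proof}
Sum the equidistribution of Corollary~\ref{cor:subgroup} over all cosets, and recall that $D_{m,I}^{-1}$ is a union of Knuth classes.
\end{proof}

\begin{remark}
Theorem~\ref{thm:BER} is the case $|T|=1$ of Corollary~\ref{cor:marks}. To see this, let $\sigma\in\symm_{n-1}$ and $k\in[n-1]$. The vertical rotation of $\sigma$ with $n$ in position $k$ is $\rho_k(\sigma)c^{-k}$, where $\rho_k(\sigma)(i)=\sigma(k+i)-\sigma(k)\bmod n$. By Equation~\eqref{eq:cDes-rot}, Theorem~\ref{thm:BER} says that $\Q(\rho_k(D_{n-1,J}^{-1}))=\Q(D_{n-1,J}^{-1})$ for all such $k$. Since $\rev_{\{k\}}(\sigma)(i)=\sigma(k)-\sigma(k-i)\bmod n$, the permutation $\rho_k(\sigma)$ is the reverse-complement of $\rev_{\{k\}}(\sigma)$. Reverse-complement replaces the descent set $D$ by $D^*$. This does not affect the descent distribution of a union of Knuth classes, as one sees by evacuating the recording tableau.
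\end{remark}

Theorem~\ref{thm:coxeter} identifies the double cosets on which the identity holds. The sets for which it holds can be identified as well.

\begin{proposition}\label{prop:converse}
A set $A\subseteq W$ is a union of inverse descent classes if and only if, for every separated double coset $\cO=W_JdW_K$, the statistic $\Des$ has the same distribution on $\cO\cap w_JA$ as on $\cO\cap Aw_K$.
\end{proposition}

\begin{proof}
One direction is Theorem~\ref{thm:coxeter}. For the other, suppose that $w$ and $ws$ lie in the same inverse descent class, where $s\in S$. Then $w^{-1}\alpha_t\ne\pm\alpha_s$ for all $t\in S$, since otherwise $w^{-1}\alpha_t$ and $(ws)^{-1}\alpha_t$ would have opposite signs. So $\cO=\{w,ws\}$ is separated, with $J=\emptyset$ and $K=\{s\}$. If $A$ contained exactly one element of $\cO$, then $\cO\cap A$ and $\cO\cap As$ would be singletons whose descent sets differ at $s$. Hence $A$ contains both elements or neither.

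It remains to recall that each nonempty class $D_I^{-1}$ is connected by such steps. The group $W_I$ is finite, and every $w\in D_I^{-1}$ has a reduced word that begins with a reduced word of $w_I$. Since $\Des(g^{-1})$ can only grow as $g$ runs through the prefixes of this word, all prefixes from $w_I$ to $w$ lie in $D_I^{-1}$.
\end{proof}

Proposition~\ref{prop:converse} uses all separated double cosets. We do not classify the sets $A\subseteq\symm_{n-1}$ that satisfy just the identity of Theorem~\ref{thm:BER}. Schur-positivity of $A$ is not sufficient for that identity, by~\cite[Section 2]{ERrot}.

\section{Weyl groups}\label{sec:weyl}

Let $\Phi$ be an irreducible reduced crystallographic root system with Weyl group $W$ and set of simple roots $\Delta$. Let $\alpha_0$ be the negative of the highest root, and put $\tDelta:=\Delta\cup\{\alpha_0\}$. Following Cellini~\cite{Cellini95} (see also~\cite{DPS}), define
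\[
\cDes(w):=\{\alpha\in\tDelta:\ w\alpha<0\},\qquad \tD_I^{-1}:=\{w\in W:\ \cDes(w^{-1})=I\}\quad\text{for }I\subseteq\tDelta.
\]
The group of rotations is
\[
\Omega:=\{\omega\in W:\ \omega\tDelta=\tDelta\},
\]
which is studied by Lam and Postnikov~\cite[Sections 5 and 6]{LP}. It has order $2$ in types $\mathsf B$, $\mathsf C$ and $\mathsf E_7$, order $4$ in type $\mathsf D$, order $3$ in type $\mathsf E_6$, and it is trivial in types $\mathsf E_8$, $\mathsf F_4$ and $\mathsf G_2$. In type $\mathsf A_{n-1}$, we recover the usual cyclic descents and $\Omega=C_n$. Products of sets in the next theorem are multisets.

\begin{theorem}\label{thm:weyl}
For a nontrivial subgroup $\Gamma$ of $\Omega$, the following are equivalent.
\begin{enumerate}[(a)]
\item For every $I\subseteq\tDelta$, the statistic $\cDes$ has the same distribution on $\Gamma\tD_I^{-1}$ as on $\tD_I^{-1}\Gamma$.
\item For every $I\subseteq S$, the statistic $\Des$ has the same distribution on $\Gamma D_I^{-1}$ as on $D_I^{-1}\Gamma$.
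\item $\Gamma=\Omega$, and $\Phi$ has type $\mathsf A$ or $\mathsf C$ (including $\mathsf B_2=\mathsf C_2$).
\end{enumerate}
\end{theorem}

Each class $D_I^{-1}$ is the disjoint union of two classes of the form $\tD^{-1}$, so (a) implies (b). We prove the two remaining implications separately.

\subsection{Types $\mathsf A$ and $\mathsf C$}

\begin{proof}[Proof that (c) implies (a)]
Let $W=\symm_n$, and let $N(I,D)$ be the number of $\pi\in\symm_n$ with $\cDes(\pi^{-1})=I$ and $\cDes(\pi)=D$. The multiplicities of $D$ as a cyclic descent set in $C_n\tD_I^{-1}$ and in $\tD_I^{-1}C_n$ are, respectively,
\begin{equation}\label{eq:twosums}
\sum_{i=1}^nN(i+I,D)\qquad\text{and}\qquad\sum_{j=1}^nN(I,j+D).
\end{equation}
By Equation~\eqref{eq:cDes-rot}, the set of $\pi$ for which $\cDes(\pi^{-1})$ is a rotation of $I$ is a disjoint union of sets $C_nD_{n-1,J}^{-1}$. By Corollary~\ref{cor:bijection}, the distribution of $\cDes$ on it is invariant under rotation. Therefore the first sum in~\eqref{eq:twosums} does not change when $D$ is rotated, and so it equals $\frac1n\sum_{i,j}N(i+I,j+D)$. Since $N$ is symmetric in its two arguments, the second sum has the same value.

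In type $\mathsf C_r$, take $\Delta=\{2e_1,e_2-e_1,\dots,e_r-e_{r-1}\}$, so that $\alpha_0=-2e_r$. Let $J$ consist of the reflections in the short simple roots. The element $\omega:=-w_J$ sends $e_i$ to $-e_{r+1-i}$. It preserves $\tDelta$, so $\Omega=\{1,\omega\}$.

All roots in $\Phi_J$ are short. Hence, for every double coset $\cO=W_JdW_J$, the long roots $2e_1$ and $\alpha_0$ are both left-free and right-free, and Proposition~\ref{prop:main} applies to all of $\tDelta$. The maps $\Psi_\cO$ combine to an involution $w\mapsto\hat w$ of $W$ with
\[
\cDes(\hat w)=\cDes(w)\qquad\text{and}\qquad\cDes\bigl((\hat ww_J)^{-1}\bigr)=\cDes\bigl((w_Jw)^{-1}\bigr).
\]
The central element $-1$ reverses all signs, so $\cDes((\hat w\omega)^{-1})=\cDes((\omega w)^{-1})$. Thus $w\mapsto\hat w$ is a $\cDes$-preserving bijection from $\omega\tD_I^{-1}$ onto $\tD_I^{-1}\omega$. Adding a copy of $\tD_I^{-1}$ to both sides gives (a).
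\end{proof}

In type $\mathsf C$, each group $W_L$ is a product of symmetric groups, so this bijection is again given explicitly by evacuation.

\subsection{The remaining types}

The obstruction is visible in the correlation between one descent and one inverse descent; for pairs of simple roots, compare~\cite[Section 5]{KS}. For $\alpha,\beta\in\Phi$, let
\[
\kappa(\alpha,\beta):=\sum_{w\in W}\sgn(w\alpha)\,\sgn(w^{-1}\beta).
\]
Replacing $w$ by $w^{-1}$ shows that $\kappa$ is symmetric. In simply laced types, all roots are considered long. Recall that $W$ is transitive on the long roots, and let $h$ be the order of the stabilizer of one of them.

\begin{lemma}\label{lem:kappa}
If $\alpha$ and $\beta$ are long roots and $\beta$ is simple, then $\kappa(\alpha,\beta)=2h\,\sgn(\alpha)$.
\end{lemma}

\begin{proof}
Replacing $w$ by $s_\beta w$ always changes the sign of $w^{-1}\beta$. It preserves the sign of $w\alpha$ unless $w\alpha=\pm\beta$. So the terms with $w\alpha\ne\pm\beta$ cancel in pairs. There are $2h$ other terms. In each of them $w\alpha=\pm\beta$ and $w^{-1}\beta=\pm\alpha$, with the same choice of sign, so the term equals $\sgn(\alpha)$.
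\end{proof}

\begin{proof}[Proof that (b) implies (c)]
Let $\alpha,\beta\in\Delta$. The sign of $w^{-1}\beta$ is constant on each class $D_I^{-1}$, so (b) gives
\[
\sum_{\omega\in\Gamma}\sum_{w\in W}\sgn(\omega w\alpha)\sgn(w^{-1}\beta)=\sum_{\omega\in\Gamma}\sum_{w\in W}\sgn(w\omega\alpha)\sgn(w^{-1}\beta).
\]
Substituting $\omega^{-1}w$ for $w$ on the left, we obtain
\begin{equation}\label{eq:kappa}
\sum_{\omega\in\Gamma}\kappa(\alpha,\omega\beta)=\sum_{\omega\in\Gamma}\kappa(\omega\alpha,\beta).
\end{equation}

An element of $\Omega$ that fixes $\alpha_0$ preserves $\Delta$, and so it is the identity. Hence $\Omega$ acts freely on the orbit of $\alpha_0$. Since $\Gamma$ is nontrivial, the orbit $\Gamma\alpha_0$ contains a simple root $\beta$, which is long because $\alpha_0$ is.

Suppose that some long simple root $\alpha$ is not in $\Gamma\alpha_0$. Then all the roots $\omega\alpha$ with $\omega\in\Gamma$ are positive, while exactly one of the roots $\omega\beta$ is negative. By Lemma~\ref{lem:kappa}, Equation~\eqref{eq:kappa} becomes
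\[
2h(|\Gamma|-2)=2h|\Gamma|,
\]
which is absurd. So $\Gamma\alpha_0$ consists of all the long roots in $\tDelta$. In particular $\Gamma\alpha_0=\Omega\alpha_0$, and therefore $\Gamma=\Omega$.

Up to a scalar, the only linear relation on $\tDelta$ is $\sum_{\alpha\in\tDelta}m_\alpha\alpha=0$, where $m_{\alpha_0}=1$ and the other $m_\alpha$ are the positive coefficients of the highest root. Each element of $\Omega$ permutes the terms of this relation, so $m_\alpha$ is constant on $\Omega$-orbits. It follows that every long simple root has coefficient $1$ in the highest root. In types $\mathsf B_r$ with $r\ge3$, $\mathsf D_r$ with $r\ge4$, $\mathsf E$, $\mathsf F$ and $\mathsf G$, some long simple root has coefficient at least $2$; see the plates in~\cite{Bourbaki}. Only types $\mathsf A$ and $\mathsf C$ remain.
\end{proof}

\begin{example}
Realize the Weyl group of type $\mathsf B_3$ as the signed permutations of $[3]$, with simple roots $e_1$, $\alpha=e_2-e_1$ and $\beta=e_3-e_2$. Then $\Omega=\{1,\omega\}$, where $\omega$ changes the sign of $e_3$. The $24$ elements $w$ with $w^{-1}\beta>0$ form a union of inverse descent classes. Here $h=4$, and Lemma~\ref{lem:kappa} shows that $10$ of these elements satisfy $\omega w\alpha>0$, whereas $14$ satisfy $w\omega\alpha>0$.
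\end{example}

\end{document}
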